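\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fI}{\mathfrak I}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lr}[1]{\mathcal L_r(#1)}

\title[Suprema and infima of inner band projections]{Suprema and infima of inner band projections in spaces of regular operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
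Mu\~noz-Lahoz and Tradacete proved that a Dedekind complete Banach lattice $X$ is atomic and order continuous if all band projections on $\Lr X$ are inner. We reach the same conclusion assuming only that every band projection is an infimum of suprema of inner ones. This is optimal, as one more supremum yields all band projections for every $X$. We also determine all pairs of Banach lattices $X,Y$, with $Y$ Dedekind complete, for which every band projection on $\Lr{X,Y}$ is inner, and all those for which every band projection is a supremum of inner ones. The answers involve a distributive law and the Sacks property for the Boolean algebra of bands of $Y$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be Banach lattices, with $Y$ Dedekind complete. The differences of positive operators from $X$ to $Y$ then form a Dedekind complete vector lattice $\Lr{X,Y}$, so its band projections form a complete Boolean algebra. Some of them come directly from the two spaces: band projections $P$ on $X$ and $Q$ on $Y$ give the band projection $L_QR_P\colon T\mapsto QTP$. This paper is concerned with how far an arbitrary band projection can be from these.

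Mu\~noz-Lahoz and Tradacete \cite{MT} called a band projection on $\Lr X$ \emph{inner} if it acts on positive operators as $T\mapsto\bigvee_{(\alpha,\beta)\in\Gamma}P_\alpha TP_\beta$, where the $P_\alpha$ are pairwise disjoint band projections on $X$. In other words, one regards $T$ as a block matrix and keeps the blocks in $\Gamma$. Their main theorem \cite[Theorem 3.1]{MT} says that the Dedekind complete Banach lattices for which no other band projections exist are the atomic order continuous ones. The construction was later carried over to Banach lattice algebras in \cite{ML}.

An older line of work produces the components of a positive operator $T$ from the operators $QTP$ by alternating suprema and infima. These are the up-down theorems of de Pagter \cite{dP} and of Aliprantis and Burkinshaw (see \cite[Section 2.1]{AB}). Buskes, Dodds, de Pagter and Schep \cite{BDPS} proved theorems of this kind for the centre of the space of operators, which was studied further by Wickstead \cite{W}. It is thus natural to place the set $\fI$ of inner band projections at the bottom of a chain
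\[
\fI\subseteq\fI^{\uparrow}\subseteq\fI^{\uparrow\downarrow}\subseteq\fI^{\uparrow\downarrow\uparrow},
\]
where the arrows stand for taking arbitrary suprema and infima. If $X$ is $\sigma$-Dedekind complete, the last class contains every band projection (Proposition~\ref{prop:three}). This fact is a variant of the up-down theorems and we claim no novelty for it. Our question is when an earlier class already does.

For $\Lr X$ we find a gap: if every band projection lies in $\fI^{\uparrow\downarrow}$, then $X$ is atomic and order continuous (Theorem~\ref{thm:gap}). So either all band projections are inner, or all three steps are necessary. In \cite{MT} the non-atomic case is settled with the projection onto the centre of $X$. That projection is an infimum of inner ones, so a different obstruction is needed. We obtain it by writing a rank one operator as an average of operators disjoint from it.

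For two different spaces, each of the four classes can be the first to contain all band projections. We characterize when $\fI$ does (Theorem~\ref{thm:inner}) and when $\fI^\uparrow$ does (Theorem~\ref{thm:sacks}), with no further assumption on $X$ or $Y$. In both cases $X$ must be order continuous, while $Y$ need be neither atomic nor order continuous. What matters is a distributive law for the bands of $Y$ in the first case, and the Sacks property in the second. Distributive laws are familiar in this area from Gutman's work on band preserving operators \cite{Gu}. We were guided by the Boolean valued view of operators into $Y$ as functionals (see \cite{KK}), although no forcing is used below.

Section~\ref{sec:prelim} sets up inner band projections for two spaces and proves two separation lemmas. Sections~\ref{sec:inner}, \ref{sec:sacks} and~\ref{sec:two} deal with $\fI$, $\fI^\uparrow$ and $\fI^{\uparrow\downarrow}$, in that order. For $\sigma$-Dedekind complete $X$ and order continuous $Y$ they determine the exact number of steps (Corollary~\ref{cor:table}). Example~\ref{ex:cohen} shows that our criterion for two steps does not extend to arbitrary $Y$, and we do not have a replacement in that generality.

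Unexplained notions on Banach lattices are as in \cite{AB,LT,MN}.

\section{Inner band projections in $\Lr{X,Y}$}\label{sec:prelim}

Throughout, $X$ and $Y$ are nonzero real Banach lattices, $Y$ is Dedekind complete, and $\cL=\Lr{X,Y}$. We write $\fP(E)$ for the Boolean algebra of band projections on a vector lattice $E$, and $P^\perp=I-P$. If $E$ is Dedekind complete, then $\fP(E)$ is complete, and its suprema and infima are computed pointwise on $E_+$. The band generated by $x$ is $B_x$ and the projection onto it is $P_x$; for $T\in\cL$ we write $\cP_T$ instead. A \emph{partition} of an element $b$ of a Boolean algebra is a disjoint family with supremum $b$, in which zeros are allowed. Finally, $f\otimes y$ is the operator $x\mapsto f(x)y$.

\subsection{Definitions and first properties}

The band projections $L_QR_P$, with $Q\in\fP(Y)$ and $P\in\fP(X)$, will be called \emph{elementary}. They satisfy
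\begin{equation}\label{eq:product}
(L_QR_P)(L_{Q'}R_{P'})=L_{QQ'}R_{PP'},\qquad L_QR_P=0\iff Q=0\text{ or }P=0,
\end{equation}
the equivalence being checked on rank one operators. The maps $Q\mapsto L_Q$ and $P\mapsto R_P$ are Boolean homomorphisms. Since suprema of increasing nets in $\cL$ are pointwise on $X_+$,
\begin{equation}\label{eq:sup}
\bigvee_iL_{Q_i}=L_{\bigvee_iQ_i},\qquad\text{and}\qquad \bigvee_iR_{P_i}=R_{\bigvee_iP_i}\ \text{ if $X$ is order continuous.}
\end{equation}

\begin{defi}
A band projection on $\cL$ is \emph{inner} if it has the form $\bigvee_{(\alpha,\beta)\in\Gamma}L_{Q_\alpha}R_{P_\beta}$, where $(Q_\alpha)$ and $(P_\beta)$ are disjoint families in $\fP(Y)$ and $\fP(X)$ and $\Gamma$ is a set of pairs of indices. The set of inner band projections is $\fI$. For $\mathfrak S\subseteq\fP(\cL)$, we denote by $\mathfrak S^\uparrow$ and $\mathfrak S^\downarrow$ the sets of suprema and of infima of arbitrary subsets of $\mathfrak S$.
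\end{defi}

\begin{rem}
When $X=Y$, the definition in \cite{MT} uses the same family on both sides. Elementary projections are inner in that sense too, so $\fI^\uparrow$ and the later classes do not depend on which definition is used. If $X$ is order continuous, neither does $\fI$: extend both families to partitions of $I$, take their common refinement and apply \eqref{eq:sup}.
\end{rem}

The members of $\fI^\uparrow$ are the suprema of elementary projections. By analogy with the $\omega$-open sets of \cite{EKS}, we call them \emph{open}, and their complements \emph{closed}. The finite sums of disjoint elementary projections form a Boolean subalgebra of $\fP(\cL)$; we call them \emph{simple}. The closed projections are the infima of decreasing nets of simple ones. We shall use these reformulations:
\begin{itemize}
\item $\fP(\cL)=\fI^\uparrow$ if and only if every nonzero band projection dominates a nonzero elementary one;
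\item $\fP(\cL)=\fI^{\uparrow\downarrow}$ if and only if every band projection is a supremum of closed ones, that is, if and only if every nonzero band projection dominates a nonzero closed one.
\end{itemize}

Open projections can be estimated as follows. Let $\cU=\bigvee_{n,i}L_{Q_{n,i}}R_{P_{n,i}}$, where $(Q_{n,i})_i$ is disjoint for each $n\in\N$. For positive $T$, $x$, $u$ and a summable sequence $c_n\ge0$,
\begin{equation}\label{eq:estimate}
Q_{n,i}TP_{n,i}x\le c_nu\ \text{ for all }n,i\quad\Longrightarrow\quad(\cU T)x\le\Big(\sum_nc_n\Big)u.
\end{equation}
Indeed, a finite supremum of the operators $Q_{n,i}TP_{n,i}$ is at most their sum, and the vectors $Q_{n,i}TP_{n,i}x$ with the same $n$ are disjoint.

\begin{rem}[Order continuous case]\label{rem:rep}
Let $X$ be order continuous. By \cite[Theorem 1.b.14]{LT}, each nonzero principal band $B$ of $X$ can be identified with an ideal of $L_1(\mu)$, for a probability $\mu$, in such a way that the inclusions $L_\infty(\mu)\subseteq B\subseteq L_1(\mu)$ are continuous and dense, and every functional in $B^*$ is integration against a measurable function. Let $e$ be the constant function one, so that $B=B_e$, and let $\phi(x)=\int P_ex\,d\mu$. We call $(e,\phi,\mu)$ a \emph{representation} of $B$. Restricting and normalizing $\mu$ gives a representation of any nonzero subband.

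We identify $\fP_e=\{P\in\fP(X):P\le P_e\}$ with the measure algebra of $\mu$, so that $\mu(P)=\phi(Pe)$. By order continuity, the norms of $X$ and $L_1(\mu)$ induce the same topology on each interval $[-ce,ce]$. Note also that a positive operator $T=TP_e$ with $Te=0$ must be zero.
\end{rem}

\subsection{Separating disjoint operators}

The next lemma plays the role of a Hahn decomposition.

\begin{lem}\label{lem:hahn}
Let $X$ be $\sigma$-Dedekind complete, let $S,T\in\cL_+$ be disjoint, and let $e\in X_+$, $u\in Y_+$ and $\eps>0$. Let $D\subseteq\fP(X)$ be such that $\{Pe:P\in D\}$ is norm dense in the set of components of $e$. Then there is a partition $(Q_P)_{P\in D}$ of $P_u$ such that
\[
Q_P(SPe+TP^\perp e)\le\eps u\qquad\text{for all }P\in D.
\]
\end{lem}
\begin{proof}
Put $y_P=SPe+TP^\perp e$. By Abramovich's formula \cite[Theorem 1.50]{AB}, $(S\wedge T)e$ is the infimum of $Sz+T(e-z)$ over the components $z$ of $e$. Since $Y_+$ is closed, $\inf_{P\in D}y_P=0$. Let $Q'_P$ be the projection onto the band generated by $(\eps u-y_P)^+$. Then $Q'_P\le P_u$ and $Q'_Py_P\le\eps u$. The projection $Q=P_u-\bigvee_PQ'_P$ satisfies $\eps Qu\le y_P$ for all $P\in D$. Hence $Qu=0$, and so $Q=0$. It remains to well order $D$ and disjointify the $Q'_P$.
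\end{proof}

We say that $S\in\cL_+$ is \emph{determined by} $e\in X_+$ if $0\le S'\le S$ and $S'e=0$ imply $S'=0$.

\begin{lem}\label{lem:open}
Let $X$ be $\sigma$-Dedekind complete and let $S\in\cL_+$ be determined by some $e\in X_+$. If $T>0$ is disjoint from $S$, there is an open $\cU$ with $\cU S=S$ and $\cU T\ne T$.
\end{lem}
\begin{proof}
Choose $x\ge e$ with $u=Tx>0$. For each $n\ge1$, Lemma~\ref{lem:hahn} gives a partition $(Q_{n,P})_{P\in\fP(X)}$ of $P_u$ with
\[
Q_{n,P}(TPx+SP^\perp x)\le2^{-n-1}u.
\]
Let $\cU=L_{P_u^\perp}\vee\bigvee_{n,P}L_{Q_{n,P}}R_P$. As $P_u^\perp Tx=0$, \eqref{eq:estimate} gives $(\cU T)x\le u/2$, so $\cU T\neq T$. The vector $y=(\cU^\perp S)x$ belongs to $B_u$, and $Q_{n,P}y\le Q_{n,P}SP^\perp x\le2^{-n-1}u$ for all $n$ and $P$. Thus $y=0$, and therefore $\cU^\perp S=0$.
\end{proof}

This gives the up-down theorem in the form we need (compare \cite{BDPS,dP}).

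\begin{prop}\label{prop:three}
If $X$ is $\sigma$-Dedekind complete, then $\fP(\cL)=\fI^{\uparrow\downarrow\uparrow}$.
\end{prop}
\begin{proof}
It is enough to find a nonzero member of $\fI^{\uparrow\downarrow}$ below a given $\cP\ne0$. Take $S_0>0$ in the range of $\cP$, and $e\in X_+$ with $S_0e>0$. The formula $Sx=\sup_nS_0(x\wedge ne)$, for $x\in X_+$, defines an operator with $0<S\le S_0$ \cite[Theorem 1.28]{AB}. It is determined by $e$, since $0\le S'\le S$ and $S'e=0$ give
\[
S'x=S'(x-x\wedge ne)\le Sx-S_0(x\wedge ne)\downarrow0.
\]
Let $\mathcal Q$ be the infimum of the open projections that fix $S$. Then $\mathcal QS=S$, so $\mathcal Q\ne0$. An operator $T>0$ in the range of $\mathcal Q\cP^\perp$ would be disjoint from $S$ and fixed by all those projections, contrary to Lemma~\ref{lem:open}. Hence $\mathcal Q\le\cP$.
\end{proof}

\section{For which pairs are all band projections inner?}\label{sec:inner}

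Given a cardinal $\kappa$, a complete Boolean algebra is \emph{$(\kappa,2)$-distributive} if for every family $(b_i)_{i<\kappa}$ there is a partition of $1$ such that each $b_i$ is the supremum of some of its members. This is automatic if $\kappa$ is finite or the algebra is atomic.

\begin{thm}\label{thm:inner}
Let $X$ be a Banach lattice and $Y$ a Dedekind complete Banach lattice. Every band projection on $\Lr{X,Y}$ is inner if and only if $X$ is order continuous and one of the following holds:
\begin{enumerate}
\item $Y$ is finite dimensional;
\item $X$ is atomic and $\fP(Y)$ is $(\kappa,2)$-distributive, where $\kappa$ is the cardinality of a maximal disjoint family of atoms of $X$.
\end{enumerate}
\end{thm}

For $X=Y$ this is \cite[Theorem 3.1]{MT}. We divide the proof into three lemmas. The first one, like its counterpart in \cite{MT}, starts from a closed ideal which is not a band.

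\begin{lem}\label{lem:oc}
If $\fP(\cL)=\fI^\uparrow$, then $X$ is order continuous.
\end{lem}
\begin{proof}
Otherwise $X$ has a closed ideal $J$ which is not a band \cite[Corollary 2.4.4]{MN}. Let $H=J+J^d$ and take $x\in J^{dd}\setminus J$. For $j\in J$ and $k\in J^d$ we have $|x-j-k|\ge|x-j|$, so $x\notin\overline H$. Consequently the band $\{T\in\cL:T|_H=0\}$ contains a rank one operator. By hypothesis, it contains the range of some $L_QR_P\ne0$. Applying $L_QR_P$ to rank one operators gives $P|_H=0$. Since $H^d=\{0\}$, this forces $P=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:atomic}
Let $X$ be order continuous.
\begin{enumerate}
\item If $a$ is an atom of $X$, each band projection below $R_{P_a}$ is $L_QR_{P_a}$ for a unique $Q\in\fP(Y)$.
\item If $X$ is atomic and $A$ is a maximal disjoint family of atoms, then $\fP(\cL)=\fI$ if and only if $\fP(Y)$ is $(|A|,2)$-distributive.
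\end{enumerate}
\end{lem}
\begin{proof}
The map $T\mapsto Ta$ is a lattice isomorphism from the range of $R_{P_a}$ onto $Y$, which proves (1).

By (1) and \eqref{eq:sup}, in the atomic case the band projections on $\cL$ are exactly those of the form $\cP=\bigvee_{a\in A}L_{Q_a}R_{P_a}$, with arbitrary $Q_a\in\fP(Y)$. If each $Q_a$ is a supremum of members of one fixed partition of $I_Y$, then $\cP$ is inner by \eqref{eq:sup}. Conversely, suppose that $\cP=\bigvee_\Gamma L_{Q'_\alpha}R_{P'_\beta}$ is inner. Multiplying by $R_{P_a}$, and noting that $P_aP'_\beta$ is either $0$ or $P_a$, we see that $Q_a$ is the supremum of some of the $Q'_\alpha$. The $Q'_\alpha$, together with the complement of their supremum, form the required partition.
\end{proof}

\begin{lem}\label{lem:nonatomic}
If $X$ is order continuous and not atomic, and $Y$ is infinite dimensional, then $\fP(\cL)\ne\fI$.
\end{lem}
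\begin{proof}
Let $(e,\phi,\mu)$ represent an atomless principal band of $X$. Choose independent $P_1,P_2,\ldots\in\fP_e$ of measure $1/2$, and disjoint nonzero $Q_1,Q_2,\ldots\in\fP(Y)$. Suppose that $\cP=\bigvee_nL_{Q_n}R_{P_n}$ is inner, say $\cP=\bigvee_\Gamma L_{Q'_\alpha}R_{P'_\beta}$.

We claim that $P'_\beta P_n\ne0$ implies $P'_\beta\le P_n$. Indeed, in that case $0\ne L_{Q_n}R_{P'_\beta P_n}\le\cP$, so by \eqref{eq:product} there is $\alpha$ with $(\alpha,\beta)\in\Gamma$ and $Q_nQ'_\alpha\ne0$. Then
\[
L_{Q_nQ'_\alpha}R_{P'_\beta}\le L_{Q_n}\cP=L_{Q_n}R_{P_n},
\]
and the claim follows. Now some $P'_\beta$ meets $P_1$, and so it is a nonzero element of $\fP_e$. For every $n$ it lies below $P_n$ or below $P_n^\perp$. By independence it has measure zero, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inner}]
In view of the three lemmas, we only have to show that $\fP(\cL)=\fI$ when $X$ is order continuous and $\dim Y=n<\infty$. By Nakano's theorem \cite[Theorem 1.67]{AB}, two functionals on $X$ are disjoint exactly when their carriers are. So the projection onto a band of $X^*$ is $P^*$, where $P$ projects onto the band generated by the carriers of its members. Since $\cL$ is a direct sum of $n$ copies of $X^*$, each band projection on it is a finite sum $\sum_jL_{Q_j}R_{P_j}$, where the $Q_j$ are the atoms of $\fP(Y)$. Splitting each $P_j$ into atoms of the finite algebra generated by $P_1,\dots,P_n$ shows that this sum is inner.
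\end{proof}

\begin{ex}
Let $\mathfrak B$ be the completion of the algebra of subsets of $\N$ modulo finite sets. It is $(\aleph_0,2)$-distributive, because for every decreasing sequence of infinite sets there is an infinite set almost contained in all of them. Let $K$ be its Stone space, so that $C(K)$ is Dedekind complete and $\fP(C(K))\cong\mathfrak B$. Then every band projection on $\Lr{\ell_2,C(K)}$ is inner, although $C(K)$ has no atoms and is not order continuous.
\end{ex}

\section{When are all band projections suprema of inner ones?}\label{sec:sacks}

The answer requires one notion for each of the two spaces. The first is the algebraic form of a standard property of forcing notions (see \cite{BJ}).

\begin{defi}
Let $\kappa$ be an infinite cardinal. A complete Boolean algebra has the \emph{$\kappa$-Sacks property} if, given $b\ne0$ and partitions $(b_{n,\xi})_{\xi<\kappa}$ of $b$ for $n=1,2,\dots$, there is $0\neq c\le b$ which, for every $n$, meets at most $2^n$ members of the $n$-th partition.
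\end{defi}

\begin{defi}
Let $X$ be order continuous. A nonzero atomless principal band of $X$ is \emph{homogeneous of type $\kappa$} if all its nonzero subbands have density character $\kappa$. The cardinals that occur in this way are the \emph{Maharam types} of $X$.
\end{defi}

Every nonzero atomless band contains a homogeneous one: take a nonzero principal subband of least density character. Thus an atomic $X$ has no Maharam types, and a separable non-atomic $X$ has only $\aleph_0$.

Let $(e,\phi,\mu)$ represent a homogeneous band of type $\kappa$. By Remark~\ref{rem:rep}, every nonzero principal ideal of $\fP_e$ has density character $\kappa$ for the measure metric. Maharam's theorem \cite{Ma} then says that $(\fP_e,\mu)$ is isomorphic to the measure algebra of $\{0,1\}^\kappa$, and also to that of $[0,1]^\kappa$, with the usual product measures.

\begin{thm}\label{thm:sacks}
Let $X$ be a Banach lattice and $Y$ a Dedekind complete Banach lattice. Every band projection on $\Lr{X,Y}$ is a supremum of inner band projections if and only if $X$ is order continuous and $\fP(Y)$ has the $\kappa$-Sacks property for every Maharam type $\kappa$ of $X$.
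\end{thm}

The proof adapts to operators the technique of coding sequences by independent sets and trapping them in small finite sets. This technique comes from the work of Bartoszy\'nski \cite{Ba} on null sets; see \cite{CKP} for its connection with dense subsets of the measure algebra.

In the next three lemmas, $X$ is order continuous, $(e,\phi,\mu)$ represents a homogeneous band of type $\kappa$, and $D$ is a subset of $\fP_e$ of cardinality $\kappa$, dense for the measure metric.

\begin{lem}\label{lem:necessary}
If $\fP(\cL)=\fI^\uparrow$, then $\fP(Y)$ has the $\kappa$-Sacks property.
\end{lem}
\begin{proof}
Let $(Q_{n,\xi})_{\xi<\kappa}$, $n\ge1$, be partitions of $Q_0\ne0$. By Maharam's theorem there is an independent family $(P_{n,\xi})_{n\ge1,\,\xi<\kappa}$ in $\fP_e$ with $\mu(P_{n,\xi})=2^{-n-1}$. Put
\[
\cU=\bigvee_{n,\xi}L_{Q_{n,\xi}}R_{P_{n,\xi}}.
\]
Take $0<u\in Q_0Y$ and $F=\phi\otimes u$. By \eqref{eq:estimate}, $(\cU F)e\le u/2$, whereas $Fe=u$. So $\cU^\perp L_{Q_0}R_{P_e}$ is nonzero, and it dominates some $L_QR_P\ne0$. By \eqref{eq:product} we have $Q\le Q_0$, $P\le P_e$, and $PP_{n,\xi}=0$ for all $\xi$ in the set $\Phi_n=\{\xi:QQ_{n,\xi}\ne0\}$. By independence, each $\Phi_n$ is finite and
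\[
0<\mu(P)\le\prod_n(1-2^{-n-1})^{|\Phi_n|}.
\]
Hence $\sum_n2^{-n}|\Phi_n|<\infty$, and $|\Phi_n|\le2^n$ for all but finitely many $n$. For each exceptional $n$ in turn, replace $Q$ by a nonzero projection of the form $QQ_{n,\xi}$. The result is as required.
\end{proof}

\begin{lem}\label{lem:rankone}
Suppose that $\fP(Y)$ has the $\kappa$-Sacks property. If $u\in Y_+$ and $F=\phi\otimes u$, then $\cP_F=L_{P_u}R_{P_e}$.
\end{lem}
\begin{proof}
Clearly $\cP_F\le L_{P_u}R_{P_e}$. If equality fails, there is $0<T=P_uTP_e$ disjoint from $F$. Then $0\ne P_{Te}\le P_u$. Lemma~\ref{lem:hahn} gives partitions $(Q_{n,P})_{P\in D}$ of $P_u$ with
\[
Q_{n,P}\big(\mu(P)u+TP^\perp e\big)\le4^{-n}u.
\]
Restricting them to $P_{Te}$ and using the Sacks property, we find $0\ne Q\le P_{Te}$ such that each set $\Phi_n=\{P\in D:QQ_{n,P}\ne0\}$ has at most $2^n$ elements. If $P\in\Phi_n$, then $Q_{n,P}u>0$, so $\mu(P)\le4^{-n}$. Therefore $P_n=\bigvee\Phi_n$ satisfies
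\[
\mu(P_n)\le2^{-n}\qquad\text{and}\qquad QTP_n^\perp e\le4^{-n}u.
\]
The first inequality gives $\|P_ne\|\to0$, and then the second gives $QTe=0$. This contradicts $0\ne Q\le P_{Te}$.
\end{proof}

\begin{lem}\label{lem:rectangle}
Suppose that $\fP(Y)$ has the $\kappa$-Sacks property. Then every band projection $0\ne\cP\le R_{P_e}$ dominates a nonzero elementary projection.
\end{lem}
\begin{proof}
By \eqref{eq:sup} there is $u>0$ with $\cP L_{P_u}\ne0$. Let $F=\phi\otimes u$, $T=\cP F$ and $S=\cP^\perp F$. By Lemma~\ref{lem:rankone}, $T\ne0$, so $0<Te\le u$. Choose $\delta>0$ and $0\ne Q_0\le P_u$ with $Q_0Te\ge\delta Q_0u$. Put $d(P)=SPe+TP^\perp e$. Since $S+T=F$, for $P,P'\in\fP_e$ we have
\begin{equation}\label{eq:d}
Te\le\mu(P)u+d(P),\qquad \mu(P-PP')\,u\le d(P)+d(P').
\end{equation}
For $n\ge0$, let $\eps_n=4^{-n-2}\delta$, and use Lemma~\ref{lem:hahn} to get a partition $(Q_{n,P})_{P\in D}$ of $P_u$ with $Q_{n,P}\,d(P)\le\eps_nu$. Shrinking $Q_0$, we may assume that $Q_0\le Q_{0,P_0}$ for some $P_0\in D$. The first inequality in \eqref{eq:d} then gives $\mu(P_0)\ge\delta-\eps_0>\delta/2$.

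For $n\ge1$, the projections $Q_0Q_{n-1,P}Q_{n,P'}$, with $(P,P')\in D\times D$, form a partition of $Q_0$. By the Sacks property there is $0\ne Q\le Q_0$ such that each set
\[
\Phi_n=\{(P,P'):QQ_{n-1,P}Q_{n,P'}\ne0\}
\]
has at most $2^n$ elements. By \eqref{eq:d}, $\mu(P-PP')\le2\eps_{n-1}$ for $(P,P')\in\Phi_n$. So the supremum $N$ of all these projections $P-PP'$, over all $n\ge1$, satisfies
\[
\mu(N)\le\sum_{n\ge1}2^{n+1}\eps_{n-1}=\delta/2.
\]
Hence $P_*=P_0N^\perp$ is not zero.

We show by induction on $n\ge0$ that $QQ_{n,P'}\ne0$ implies $P_*\le P'$. For $n=0$ we must have $P'=P_0$. For $n\ge1$ there is $P$ with $(P,P')\in\Phi_n$. Then $P_*\le P$ by the induction hypothesis, and $P_*$ is disjoint from $P-PP'$. So $P_*\le P'$.

It follows that $QQ_{n,P'}SP_*e\le\eps_nu$ for all $n$ and $P'$. Thus $QSP_*e=0$, and so $QSP_*=0$. This means that the band projection $\cP^\perp L_QR_{P_*}$ annihilates $F$. It lies below $\cP_F$ by Lemma~\ref{lem:rankone}, so it is zero. Therefore $L_QR_{P_*}\le\cP$.
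\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sacks}]
The conditions are necessary by Lemmas~\ref{lem:oc} and~\ref{lem:necessary}. Suppose they hold and let $\cP\ne0$. The projections $P_e$ for which $e$ is an atom or $B_e$ is homogeneous have supremum $I_X$. By \eqref{eq:sup}, $\cP R_{P_e}\ne0$ for one of them. By Lemma~\ref{lem:atomic}(1) or Lemma~\ref{lem:rectangle}, $\cP R_{P_e}$ dominates a nonzero elementary projection.
\end{proof}

\begin{ex}
Let $\mathfrak B$ be the completion of the algebra of Borel subsets of $\{0,1\}^\N$ modulo countable sets. Each nonzero element dominates a nonempty perfect set. The fusion argument of Sacks \cite{Sa} shows that $\mathfrak B$ has the $\kappa$-Sacks property for every $\kappa$. Indeed, given $b\ne0$ and a sequence of partitions of $b$, choose nonempty perfect sets $p_s\le b$, indexed by finite binary strings, so that $p_{s0}$ and $p_{s1}$ are disjoint subsets of $p_s$, and $p_s$ lies below a member of the $n$-th partition when $|s|=n\ge1$. The uncountable compact set $\bigcap_n\bigcup_{|s|=n}p_s$ meets at most $2^n$ members of the $n$-th partition. On the other hand, $\mathfrak B$ is not $(\aleph_0,2)$-distributive, since the coordinates cannot all be constant on a perfect set.

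Let $K$ be the Stone space of $\mathfrak B$ and $1\le p<\infty$. Neither $L_p[0,1]$ nor $C(K)$ has atoms, and yet every band projection on $\Lr{L_p[0,1],C(K)}$ is a supremum of elementary ones.
\end{ex}

\section{When do two steps suffice?}\label{sec:two}

We now come to the sharp form of \cite[Theorem 3.1]{MT}.

\begin{thm}\label{thm:gap}
For a Dedekind complete Banach lattice $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is atomic and order continuous;
\item every band projection on $\Lr X$ is inner;
\item every band projection on $\Lr X$ is an infimum of suprema of inner band projections.
\end{enumerate}
\end{thm}

By Proposition~\ref{prop:three}, no further supremum can be allowed in (3). We shall deduce the theorem from a result for two spaces. Let $\cK$ be the band generated in $\cL$ by the finite rank operators.

\begin{thm}\label{thm:two}
Let $X$ be a $\sigma$-Dedekind complete Banach lattice and $Y$ a Dedekind complete Banach lattice.
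\begin{enumerate}
\item If $X$ is order continuous and $\cL=\cK$, then $\fP(\cL)=\fI^{\uparrow\downarrow}$.
\item If $\fP(\cL)=\fI^{\uparrow\downarrow}$, then $X$ is order continuous.
\item If $\fP(\cL)=\fI^{\uparrow\downarrow}$ and $Y$ is order continuous, then $\cL=\cK$.
\end{enumerate}
\end{thm}

We treat the three parts in order. The first rests on the following criterion.

\begin{lem}\label{lem:criterion}
Let $X$ be order continuous. Suppose that $\cL$ is generated, as a band, by positive operators $F$ such that $F=FP_e$ for some $e\in X_+$ and $\cP_F$ is a supremum of closed projections. Then $\fP(\cL)=\fI^{\uparrow\downarrow}$.
\end{lem}
\begin{proof}
Given $\cP\ne0$, there are such an $F$ and a closed $\cC\le\cP_F$ with $\cC\cP\ne0$. Then $T=\cC\cP F>0$ is disjoint from $S=\cP^\perp F$, and $S$ is determined by $e$. Take $\cU$ as in Lemma~\ref{lem:open}. The closed projection $\cC\cU^\perp$ is nonzero, as it does not annihilate $T$. Moreover, $\cC\cU^\perp\cP^\perp$ annihilates $F$ and lies below $\cP_F$, so it is zero. Thus $\cC\cU^\perp\le\cP$.
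\end{proof}

The other two parts start from the same observation.

\begin{rem}\label{rem:closed}
Suppose that $\fP(\cL)=\fI^{\uparrow\downarrow}$, and let $F\in\cL_+$ and $e\in X_+$ satisfy $Fe>0$. Then $F$ is the supremum of the operators $\cC F$ with $\cC\le\cP_F$ closed. A supremum of positive operators vanishing at $e$ also vanishes at $e$. So there is a closed $\cC\le\cP_F$ with $(\cC F)e>0$. If $\cS_\gamma\downarrow\cC$ is a net of simple projections, then $(\cS_\gamma T)e\downarrow(\cC T)e$ for every $T\in\cL_+$.
\end{rem}

\begin{lem}\label{lem:gleason}
If $X$ is $\sigma$-Dedekind complete and not order continuous, then $\fP(\cL)\ne\fI^{\uparrow\downarrow}$.
\end{lem}
\begin{proof}
By \cite[Theorem 2.4.2]{MN} there are $e\in X_+$ and a disjoint sequence $0\le x_n\le e$ with $\|x_n\|\ge1$. Choose $f_n\in X^*_+$ with $\|f_n\|\le1$, $f_n=P_{x_n}^*f_n$ and $f_n(e)=1$. Define
\[
U\colon X\to\ell_\infty=C(\beta\N),\qquad Ux=(f_n(x))_n.
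\]
For $A\subseteq\N$, the vector $e_A=\sup_{n\in A}P_{x_n}e\le e$ satisfies $Ue_A=\chi_A$. Let $\lambda$ be a Banach limit, regarded also as a probability on $\beta\N$. Fix $u>0$ in $Y$ and identify the ideal it generates with $C(\Omega)$, where $\Omega$ is compact and extremally disconnected and $u=1$. Let $F=(\lambda\circ U)\otimes u$.

Suppose that $\fP(\cL)=\fI^{\uparrow\downarrow}$, and take $\cC$ and $\cS_\gamma$ as in Remark~\ref{rem:closed}. There are $\eps>0$ and a nonempty clopen $W\subseteq\Omega$ with $(\cC F)e\ge\eps\chi_W$. Writing $\cS_\gamma=\sum_iL_{Q_i}R_{P_i}$, define a continuous function on $\Omega\times\beta\N$ by
\[
h_\gamma(\omega,p)=\sum_i(Q_iu)(\omega)\,(UP_ie)(p).
\]
Since $h_\gamma(\cdot,p)=\cS_\gamma\big((\delta_p\circ U)\otimes u\big)e$, the net $(h_\gamma)$ is decreasing. For $\omega\in W$ we have
\[
\int h_\gamma(\omega,p)\,d\lambda(p)=\big((\cS_\gamma F)e\big)(\omega)\ge\eps.
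\]
By compactness of $\beta\N$, the compact set
\[
M=\{(\omega,p)\in W\times\beta\N:h_\gamma(\omega,p)\ge\eps\text{ for all }\gamma\}
\]
projects onto $W$. By Gleason's theorem \cite{Gl}, a continuous map from a compact Hausdorff space onto an extremally disconnected one has a continuous right inverse. So there is a continuous $\sigma\colon W\to\beta\N$ whose graph lies in $M$.

Define $T\in\cL_+$ by $Tx=(Ux)\circ\sigma$ on $W$ and $Tx=0$ off $W$. On $W$, the function $(\cS_\gamma T)e$ equals $h_\gamma(\omega,\sigma(\omega))$. Hence $(\cC T)e\ge\eps\chi_W$. However, if $k,m\in\N$ and $A$ is a residue class modulo $m$, then
\[
(T\wedge kF)e\le T(e-e_A)+kFe_A=\chi_{W\setminus\sigma^{-1}(\overline A)}+\frac km\,u.
\]
The $m$ sets $\sigma^{-1}(\overline A)$ cover $W$, so $(T\wedge kF)e\le(k/m)u$ for every $m$. Therefore $(\cP_FT)e=\sup_k(T\wedge kF)e=0$, which contradicts $\cC\le\cP_F$.
\end{proof}

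For order continuous $Y$ the compactness argument takes a simpler form.

\begin{lem}\label{lem:average}
Let $Y$ be order continuous and $0<F\in\cL$. Let $G$ be a compact group and let $(T_g)_{g\in G}$ be positive operators disjoint from $F$. Suppose that, for each $x\in X$, the map $g\mapsto T_gx$ is norm continuous and has Haar integral $Fx$. Then $\fP(\cL)\ne\fI^{\uparrow\downarrow}$.
\end{lem}
\begin{proof}
Otherwise, choose $e\in X_+$ with $Fe>0$, take $\cC$ and $\cS_\gamma$ as in Remark~\ref{rem:closed}, and choose $\psi\in Y^*_+$ with $\psi((\cC F)e)=1$. Each $\cS_\gamma$ is a finite sum of elementary projections. So the function $h_\gamma(g)=\psi((\cS_\gamma T_g)e)$ is continuous, and its integral is $\psi((\cS_\gamma F)e)\ge1$. The nonempty compact sets $\{h_\gamma\ge1\}$ decrease with $\gamma$, and hence have a common point $g$. As $\psi$ is order continuous, $\psi((\cC T_g)e)\ge1$. But $\cC T_g\le\cP_FT_g=0$.
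\end{proof}

We must now produce such families without any symmetry of the norm of $X$. The following dichotomy leads to two different constructions.

\begin{lem}\label{lem:dichotomy}
Let $X$ be order continuous. Every nonzero atomless band of $X$ contains a principal band with a representation $(e,\phi,\mu)$ of one of these two kinds:
\begin{enumerate}
\item[(a)] $B_e$ is homogeneous and equals $L_1(\mu)$, with an equivalent norm;
\item[(b)] for every $\eta>0$, the measure space has a finite partition into sets $C$ such that $\int_C|x|\,d\mu\le\eta\|x\|$ for all $x\in B_e$.
\end{enumerate}
\end{lem}
\begin{proof}
Represent any nonzero principal subband $B$, and let $\theta(C)=\|\chi_C\|_{B^*}$. Suppose first that there are $\eta>0$ and a non-null set $A$ with $\theta(C)>\eta$ for every non-null $C\subseteq A$. Then $|f|\le\|f\|/\eta$ almost everywhere on $A$, for all $f\in B^*$. By duality, $\|x\|\le\|x\|_1/\eta$ for $x\in B$ supported in $A$. So the band corresponding to $A$ is $L_1(A)$, and any homogeneous subband of it satisfies (a).

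Otherwise, by exhaustion, for each $n\ge1$ the space is a countable disjoint union of sets $C$ with $\theta(C)\le1/n$. Let $A_n$ be a finite union of these sets with $\mu(A_n)>1-2^{-n-1}$. The set $\bigcap_nA_n$ has positive measure, and the corresponding band satisfies (b).
\end{proof}

In case (b) we use Riesz products. The operators obtained are positive, compact and not kernel operators, like the one constructed on $L_2$ by Fremlin \cite{Fr}.

\begin{lem}\label{lem:riesz}
Let $X$ and $Y$ be order continuous. If $X$ has a band as in Lemma~\ref{lem:dichotomy}\textup{(b)} and $Y$ is not atomic, then $\fP(\cL)\ne\fI^{\uparrow\downarrow}$.
\end{lem}
\begin{proof}
Let $(u,\psi,\nu)$ represent an atomless principal band of $Y$, and let $(\rho_l)_{l\in\N}$ be $\nu$-independent functions taking the values $\pm1$ with probability $1/2$. Call a kernel $k$ \emph{finite} if it is a finite sum $k(s,t)=\sum_ja_j(s)b_j(t)$ with $a_j\in L_\infty(\mu)$ and $b_j\in L_\infty(\nu)$. For such a kernel let
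\[
T[k]x=\int k(s,\cdot)\,(P_ex)(s)\,d\mu(s).
\]
Put $F=T[1]=\phi\otimes u$ and $c=\|\phi\|$.

Given $\eta>0$, take a partition $C_1,\dots,C_m$ as in (b) and any distinct indices $l_1,\dots,l_m$. Let $r(s,t)=\sum_i\chi_{C_i}(s)\rho_{l_i}(t)$. For $\|x\|\le1$,
\[
|T[r]x|\le cu\qquad\text{and}\qquad\|T[r]x\|_{L_2(\nu)}^2=\sum_i\Big(\int_{C_i}P_ex\,d\mu\Big)^2\le c\eta.
\]
By Remark~\ref{rem:rep}, the operator norm $\|T[r]\|$ is as small as we wish once $\eta$ is small enough. Moreover, for $k$ as above, $\|T[kr]\|\le\|T[r]\|\sum_j\|a_j\|_\infty\|b_j\|_\infty$.

Let $G=\{-1,1\}^\N$. We can therefore choose successively kernels $r_1,r_2,\dots$ of this form, using pairwise disjoint sets of indices $l$, so that the finite kernels
\[
k_{n,g}=\prod_{j=1}^n(1+g_jr_j)\ge0,\qquad k_{0,g}=1,
\]
satisfy $\|T[k_{n,g}]-T[k_{n-1,g}]\|=\|T[k_{n-1,g}r_n]\|\le2^{-n}$ for all $g\in G$. Indeed, only finitely many kernels $k_{n-1,g}$ have to be considered at step $n$. Thus $T[k_{n,g}]$ converges in operator norm, uniformly in $g$, to a positive operator $T_g$ which depends continuously on $g$. Since $\int_Gk_{n,g}\,dg=1$, we have $\int_GT_g\,dg=F$.

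Fix $g$ and $n$. The set $E=\{(s,t):r_j(s,t)=g_j\text{ for }j\le n\}$ is a finite disjoint union of rectangles, and $(\mu\times\nu)(E)=2^{-n}$ by independence. The sum $\cS$ of the elementary projections given by these rectangles satisfies $\cS(T[k])=T[\chi_Ek]$. It fixes $T[k_{n',g}]$ for $n'\ge n$ and is continuous for the operator norm, so it fixes $T_g$. Hence $T_g\wedge F\le\cS F$, and
\[
\psi\big((T_g\wedge F)e\big)\le(\mu\times\nu)(E)=2^{-n}.
\]
As $n$ is arbitrary, $(T_g\wedge F)e=0$, and so $T_g\wedge F=0$. Lemma~\ref{lem:average} now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
(1) Let $(e,\phi,\mu)$ represent a principal band of $X$, let $u\in Y_+$, and put $F=\phi\otimes u$. For $f\in X^*_+$ and $y\in Y_+$, the functional $P_e^*f$ has a density with respect to $\mu$, so
\[
P_u(f\otimes y)P_e=\sup_n\,(P_e^*f\wedge n\phi)\otimes(y\wedge nu)
\]
belongs to the band generated by $F$. Hence $\cP_F^\perp L_{P_u}R_{P_e}$ vanishes on $\cK=\cL$. It follows that $\cP_F=L_{P_u}R_{P_e}$, which is closed. These projections have supremum $I$ by \eqref{eq:sup}, and Lemma~\ref{lem:criterion} applies.

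(2) This is Lemma~\ref{lem:gleason}.

(3) By (2), $X$ is order continuous. Suppose that some $S>0$ is disjoint from $\cK$. If $a$ and $b$ are atoms of $X$ and $Y$, then $SP_a$ and $P_bS$ have finite rank and lie in $[0,S]$, so they vanish. Hence $Y$ is not atomic. Also, $\{x:S|x|=0\}$ is a proper band containing all atoms of $X$. Its disjoint complement is a nonzero atomless band on which $S$ is strictly positive, and we apply Lemma~\ref{lem:dichotomy} to it. Case (b) is excluded by Lemma~\ref{lem:riesz}.

In case (a), Maharam's theorem lets us take $\mu$ to be the Haar measure of a group $G=\{0,1\}^\kappa$. Let $\tau_g$ be the translation by $g$ on $B_e=L_1(G)$, and put
\[
F=\phi\otimes Se>0,\qquad T_g=S\tau_gP_e.
\]
For $x\in L_1(G)$, the map $g\mapsto\tau_gx$ is continuous and has integral $\phi(x)e$. So, for $x\in X$, the map $g\mapsto T_gx$ is continuous and has integral $Fx$. The map $T\mapsto T\tau_gP_e$ is a lattice automorphism of the range of $R_{P_e}$ which fixes $F$. Since $SP_e$ is disjoint from $F$, so is $T_g$. This contradicts Lemma~\ref{lem:average}.
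\end{proof}

\begin{rem}\label{rem:hom}
We recall a standard fact. If $X$ is order continuous, $B_e$ is atomless and $H=HP_e\in\cL$ is a lattice homomorphism, then $H$ is disjoint from $\cK$. Indeed, let $0\le T\le H\wedge(f\otimes y)$ with $f,y\ge0$. Given $\eps>0$, split $e$ into finitely many disjoint components $e_i$ with $f(e_i)\le\eps$. The vectors $Te_i\le He_i$ are disjoint and bounded by $\eps y$, so $Te\le\eps y$. Thus $T=0$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The implication (1)$\Rightarrow$(2) is in \cite{MT} and is contained in Theorem~\ref{thm:inner}, while (2)$\Rightarrow$(3) is trivial. Assume (3). By Theorem~\ref{thm:two}(2), $X$ is order continuous, and then Theorem~\ref{thm:two}(3) gives $\Lr X=\cK$. If $B_e$ is atomless, Remark~\ref{rem:hom} with $H=P_e$ shows that $P_e=0$. So $X$ is atomic.
\end{proof}

For an order continuous range, our results combine into a full classification.

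\begin{cor}\label{cor:table}
Let $X$ be $\sigma$-Dedekind complete and $Y$ order continuous. Then $\fP(\cL)=\fI^{\uparrow\downarrow\uparrow}$. If $X$ is not order continuous, then $\fP(\cL)\ne\fI^{\uparrow\downarrow}$. If $X$ is order continuous, then:
\begin{enumerate}
\item $\fP(\cL)=\fI$ if and only if both spaces are atomic or one of them is finite dimensional;
\item $\fP(\cL)=\fI^\uparrow$ if and only if one of the spaces is atomic;
\item $\fP(\cL)=\fI^{\uparrow\downarrow}$ if and only if $\cL=\cK$.
\end{enumerate}
\end{cor}
\begin{proof}
Atomic complete Boolean algebras satisfy all the distributivity and Sacks conditions. If $Y$ is not atomic, a principal ideal of $\fP(Y)$ is an atomless probability algebra. An independent sequence of elements of measure $1/2$ shows that $(\kappa,2)$-distributivity fails for every infinite $\kappa$. Partitions into $4^n$ pieces of equal measure show that the $\kappa$-Sacks property fails too. Now apply Proposition~\ref{prop:three} and Theorems~\ref{thm:inner}, \ref{thm:sacks} and~\ref{thm:two}.
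\end{proof}

\begin{ex}
Write $L_p=L_p[0,1]$. The numbers of steps needed for
\[
\Lr{\ell_2},\qquad\Lr{\ell_2,L_2},\qquad\Lr{L_1,L_2},\qquad\Lr{L_2}
\]
are exactly $0$, $1$, $2$ and $3$. For the third space, recall that by the Dunford--Pettis theorem every positive operator from $L_1$ to $L_2$ has a kernel $k\ge0$. It is the supremum of the operators with kernels $k\wedge n$, so it belongs to $\cK$.
\end{ex}

We finish by showing that the order continuity of $Y$ cannot be dropped from Theorem~\ref{thm:two}(3).

\begin{ex}\label{ex:cohen}
Let $X=L_1[0,1]$. Let $Y$ be the Dedekind completion of the vector lattice of continuous functions $\N^\N\to X$ with finite range, and let $J\colon X\to Y$ be the embedding as constant functions. For $V\subseteq\N^\N$ clopen and $B\subseteq[0,1]$ measurable, let $\chi_{V\times B}\in Y$ be the function equal to $\chi_B$ on $V$ and to $0$ elsewhere. Every $y>0$ dominates a positive multiple of some $\chi_{V\times B}\ne0$ in which $V$ depends on finitely many coordinates. It follows that the lattice homomorphism $J$ preserves arbitrary infima.

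The range of $J$ is majorizing, so for each $y\in Y$ there is a least $p(y)\in X$ with $|y|\le Jp(y)$. The formula $\|y\|=\|p(y)\|_1$ defines a lattice norm. It is complete: if $y_n\ge0$ and $\sum_n\|y_n\|<\infty$, the partial sums have a supremum, which exceeds the $N$-th of them by at most $J\sum_{n>N}p(y_n)$. By Remark~\ref{rem:hom}, $J\notin\cK$. We claim that nevertheless $\fP(\cL)=\fI^{\uparrow\downarrow}$.

Let $T\in\cL_+$ and $x\in X_+$. The sums $\sum_ip(Tx_i)$, taken over the finite decompositions $x=\sum_ix_i$ with $x_i\ge0$, are directed upwards and have norm at most $\|T\|\|x\|$. So they have a supremum $T_0x$ in $X$, and $T_0$ is additive by the Riesz decomposition property. Thus $T\le JT_0$ for a positive operator $T_0$ on $X$. By Lemma~\ref{lem:criterion}, it suffices to show that $\cP_{JA}$ is a supremum of closed projections for each positive operator $A$ on $X$.

Let $(P_k)_{k\ge1}$ list the projections on $X$ given by finite unions of dyadic intervals. Fix $\eps>0$. For $n,k\ge1$, let $Q_{n,k}\in\fP(Y)$ correspond to the rectangle
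\[
\{c\in\N^\N:c_n=k\}\times\{AP_k1\le2^{-n}\eps\},
\]
and let $\cU_\eps=\bigvee_{n,k}L_{Q_{n,k}}R_{P_k}$. By \eqref{eq:estimate},
\begin{equation}\label{eq:small}
\big(\cU_\eps(JA)\big)1\le\eps J1.
\end{equation}

Next we check that $\cU_\eps^\perp(JA')=0$ whenever $A'\ge0$ is disjoint from $A$. If not, $y=(\cU_\eps^\perp(JA'))1$ dominates some $\delta\chi_{V\times B}>0$, where $V$ depends only on the coordinates before the $n$-th, for some $n$. Lemma~\ref{lem:hahn}, applied in $\Lr X$, provides $k$ and a non-null set $B'\subseteq B$ on which
\[
AP_k1+A'P_k^\perp1\le\min\{2^{-n}\eps,\delta/2\}.
\]
The projection $Q$ corresponding to $(V\cap\{c_n=k\})\times B'$ is nonzero and lies below $Q_{n,k}$. So $L_Q\cU_\eps^\perp\le L_QR_{P_k^\perp}$, and we get the contradiction
\[
0<\delta\,QJ1\le Qy\le QJA'P_k^\perp1\le\tfrac\delta2\,QJ1.
\]

Finally, let $0\le T\le JT_0$ and split $T_0=A''+A'$, with $A''$ in the band generated by $A$ and $A'$ disjoint from $A$. Then $\cU_\eps^\perp T\le JA''=\sup_nJ(A''\wedge nA)$, which lies in the band generated by $JA$. Hence the closed projections $\cU_\eps^\perp$ lie below $\cP_{JA}$. By \eqref{eq:small}, their supremum over $\eps>0$ fixes $JA$, so it equals $\cP_{JA}$. This proves the claim.
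\end{ex}

\end{document}
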